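\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\M}{\mathcal M}
\newcommand{\kk}{\mathbf k}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Holomorphic maps sharing preimages]{A short proof of Pakovich's theorems on holomorphic maps sharing preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P,Q:R\to\PP(\C)$ be holomorphic maps that generate the field of meromorphic functions of a compact Riemann surface $R$. Pakovich proved that if $P^{-1}(K)=Q^{-1}(K)$ for an infinite set $K$ of points rational over a finitely generated field, then $P$ and $Q$ are compositional left factors of one Galois covering of genus at most one. He obtained a similar result for the equation $P^{-1}(K_1)=Q^{-1}(K_2)$. We prove both theorems, for any number of maps, by a single short argument. It uses no fiber products, and consists of elementary Galois theory followed by one application of the Faltings theorem.
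\end{abstract}

\maketitle

\section{Introduction}

By a classical result of Nevanlinna \cite{nev}, a non-constant meromorphic function on $\C$ is determined by the preimages of five points. The preimage of a \emph{set} carries less information, and one is led to ask which maps $P$ and $Q$ can satisfy
\begin{equation}\label{same}
P^{-1}(K)=Q^{-1}(K)
\end{equation}
or, more generally,
\begin{equation}\label{diff}
P^{-1}(K_1)=Q^{-1}(K_2).
\end{equation}
For polynomials and compact sets, this question was treated in \cite{dinh} and \cite{pol}, among other papers. In particular, by \cite{pol}, equality \eqref{diff} for infinite compact subsets of $\C$ forces a relation $F\circ P=G\circ Q$ with non-constant polynomials $F$ and $G$.

For holomorphic maps $P,Q:R\to\PP(\C)$ on a compact Riemann surface, equality \eqref{same} says that $K$ is completely invariant under the correspondence $Q\circ P^{-1}$. Bella\"iche \cite{bel} showed that if there are infinitely many finite sets of this kind, then $F\circ P=F\circ Q$ for a non-constant rational function $F$. Infinite sets $K\subset\PP(\kk)$, where $\kk\subset\C$ is a finitely generated field, were studied by Pakovich. In \cite{hei} he showed that rational functions satisfying \eqref{same} for such a set have equal degrees, and in \cite{pak} he proved the two theorems below.

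Throughout, Riemann surfaces are compact and connected, and holomorphic maps between them are non-constant. Maps $P_1,\dots,P_m:R\to\PP(\C)$ are said to have \emph{no non-trivial common compositional right factor} if every holomorphic map $W:R\to\widetilde R$ through which they all factor has degree one.

\begin{theorem}[{\cite[Theorem 1.1]{pak}}]\label{A}
Suppose that holomorphic maps $P,Q:R\to\PP(\C)$ with no non-trivial common compositional right factor satisfy \eqref{diff}, where $K_1,K_2\subset\PP(\kk)$ are infinite and $\kk\subset\C$ is a finitely generated field. Then there are Riemann surfaces $R_1,R_2$ of genus at most one and holomorphic maps $U:R_1\to R$, $V:R_2\to R$ for which $P\circ U$ and $Q\circ V$ are Galois coverings.
\end{theorem}

When the two sets coincide, one covering serves both maps.

\begin{theorem}[{\cite[Theorem 1.2]{pak}}]\label{B}
Suppose that holomorphic maps $P,Q:R\to\PP(\C)$ with no non-trivial common compositional right factor satisfy \eqref{same}, where $K\subset\PP(\kk)$ is infinite and $\kk\subset\C$ is a finitely generated field. Then there are a Riemann surface $R_0$ of genus at most one, a Galois covering $\Theta:R_0\to\PP(\C)$, and holomorphic maps $U,V:R_0\to R$ with
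\[
\Theta=P\circ U=Q\circ V.
\]
\end{theorem}

The proof in \cite{pak} has two stages. The first, adapted from \cite{alg}, realizes the Galois closure of a map as a component of a fiber power of that map, finds infinitely many rational points on some such component, and applies the Faltings theorem \cite[Theorems 2.2 and 2.3]{pak}. This gives Theorem \ref{A}. In the second stage, the hypotheses are lifted to components of fiber products, and the first stage is applied there \cite[Lemmas 3.1 and 3.2, Theorem 3.3]{pak}. Theorem \ref{B} follows once a suitable component of the fiber product of $\deg P$ copies of $P$ and $\deg Q$ copies of $Q$ is identified with a component of the fiber product of the two Galois closures \cite[Theorem 3.4]{pak}.

In this note we replace both stages by one direct argument. For Theorem \ref{B}, the idea is as follows. Adjoin to $\C(t)$ all branches of the algebraic functions $Q(P^{-1}(t))$ and $P(Q^{-1}(t))$. The resulting extension is Galois, and its generators all take values in $K$ whenever $t$ does. Hence they parametrize a curve with infinitely many $\kk$-points, which must have genus at most one. The covering so obtained is the same as in \cite{pak}. However, when it is defined by its function field, it is connected and Galois from the start, and there are no components to select or compare.

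The plan of applying the Faltings theorem to a Galois closure is taken from \cite{alg} and \cite{pak}. Applying it to a splitting field and its subfields is also standard in work on Hilbert's irreducibility theorem; see, for example, \cite{mul} and \cite{mn}. Our argument is modeled on the classical fact that a place which splits completely in several extensions splits completely in the Galois closure of their compositum \cite[Section 3.9]{sti}. No result of these works is used in the proofs.

The note is arranged as follows. In the second section, we list the facts we need, give the main argument, and obtain Theorem \ref{A} for any number of maps. In the third section, we obtain Theorem \ref{B} in the same generality. The fourth section contains two examples. One of them shows that Theorem \ref{B} implies the Mordell conjecture for Fermat curves, so that every proof of it must use or reprove at least this case of the Faltings theorem.

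\section{Maps sharing preimages of several sets}

\subsection{Function fields and rational points}
We write $g(R)$ for the genus of a Riemann surface $R$ and $\M(R)$ for its field of meromorphic functions. The non-constant elements of $\M(R)$ are the holomorphic maps $A:R\to\PP(\C)$, and $[\M(R):\C(A)]=\deg A$. We use the standard dictionary between surfaces and fields (see \cite[Section 3.3]{sza}):
\begin{enumerate}
\item[(a)] Every finite extension of $\C(t)$ is the field $\M(E)$ of a Riemann surface $E$. The map $E\to\PP(\C)$ given by $t$ is a Galois covering if and only if the extension is Galois.
\item[(b)] Every field embedding $\M(R)\to\M(E)$ over $\C$ has the form $h\mapsto h\circ U$ for a holomorphic map $U:E\to R$.
\end{enumerate}
By (a) and (b), the inclusion $\C(P_1,\dots,P_m)\subset\M(R)$ is induced by a map $W:R\to\widetilde R$ through which all the $P_j$ factor. Thus, if $P_1,\dots,P_m$ have no non-trivial common compositional right factor, then
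\begin{equation}\label{gen}
\M(R)=\C(P_1,\dots,P_m).
\end{equation}

The only other result we need is the Mordell conjecture over finitely generated fields, in the same form as in \cite{pak}.

\begin{theorem}[Faltings \cite{fal}]\label{F}
A geometrically irreducible algebraic curve over a finitely generated field $\kk\subset\C$ that has infinitely many $\kk$-points has geometric genus at most one.
\end{theorem}

\subsection{Proof of Theorem \ref{A} for any number of maps}
Both theorems of the introduction are special cases of the following statement.

\begin{theorem}\label{main}
Let $P_1,\dots,P_m:R\to\PP(\C)$ be holomorphic maps with no non-trivial common compositional right factor, $\kk\subset\C$ a finitely generated field, and $S\subset R$ a set that every $P_j$ maps into $\PP(\kk)$. Suppose that holomorphic maps $A_1,\dots,A_r:R\to\PP(\C)$, $r\ge1$, and an infinite set $K\subset\PP(\C)$ satisfy
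\[
A_i^{-1}(K)\subset S,\qquad 1\le i\le r.
\]
Then there are a Galois covering $\Theta:R_0\to\PP(\C)$ with $g(R_0)\le1$ and holomorphic maps $U_i:R_0\to R$ such that $\Theta=A_i\circ U_i$, $1\le i\le r$.
\end{theorem}

\begin{proof}
Fix an algebraic closure $\Omega$ of $\C(t)$. For each $i$, there are exactly $\deg A_i$ embeddings $\sigma:\M(R)\to\Omega$ over $\C$ with $\sigma(A_i)=t$. Let $\Sigma$ be the set of all these embeddings, for all $i$, and let $L$ be the compositum of their images. Then $L$ is a finite extension of $\C(t)$. It is Galois, because every automorphism of $\Omega$ over $\C(t)$ permutes $\Sigma$ by composition.

By (a), we have $L=\M(R_0)$ for a Riemann surface $R_0$, and $t$ is a Galois covering $\Theta:R_0\to\PP(\C)$. By (b), each $\sigma\in\Sigma$ has the form $h\mapsto h\circ U_\sigma$ with $U_\sigma:R_0\to R$ holomorphic. The equality $\sigma(A_i)=t$ now reads
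\begin{equation}\label{fac}
A_i\circ U_\sigma=\Theta,
\end{equation}
which gives the required factorizations.

It remains to bound the genus. Every $\sigma\in\Sigma$ satisfies \eqref{fac} for some $i$, so $U_\sigma$ maps $\Theta^{-1}(K)$ into $A_i^{-1}(K)\subset S$. Therefore all the functions
\[
\sigma(P_j)=P_j\circ U_\sigma,\qquad \sigma\in\Sigma,\quad 1\le j\le m,
\]
map the infinite set $\Theta^{-1}(K)$ into $\PP(\kk)$. By \eqref{gen}, these functions generate $L$ over $\C$. Hence they are the coordinates of a birational morphism from $R_0$ onto an irreducible curve $X\subset(\PP(\C))^{m|\Sigma|}$. This morphism has finite fibers, so $X$ has infinitely many points with coordinates in $\PP(\kk)$. Enlarge $\kk$ by the finitely many coefficients of a system of equations for $X$. Theorem \ref{F} then gives $g(R_0)\le1$.
\end{proof}

Theorem \ref{A} is the case $m=2$ of the next result, which corresponds to \cite[Theorem 2.4]{pak}.

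\begin{theorem}\label{Am}
Suppose that holomorphic maps $P_1,\dots,P_m:R\to\PP(\C)$ with no non-trivial common compositional right factor satisfy
\[
P_1^{-1}(K_1)=\dots=P_m^{-1}(K_m),
\]
where $K_1,\dots,K_m\subset\PP(\kk)$ are infinite and $\kk\subset\C$ is a finitely generated field. Then for each $i$ there is a holomorphic map $U_i:R_i\to R$ with $g(R_i)\le1$ for which $P_i\circ U_i$ is a Galois covering.
\end{theorem}

\begin{proof}
Let $S$ be the common preimage, so that $P_j(S)\subset K_j\subset\PP(\kk)$ for all $j$. Apply Theorem \ref{main} with $r=1$, $A_1=P_i$, and $K=K_i$.
\end{proof}

\section{Maps sharing preimages of one set}

Theorem \ref{B} is the case $m=2$ of the following result, which corresponds to \cite[Theorems 3.4 and 3.5]{pak}.

\begin{theorem}\label{Bm}
Suppose that holomorphic maps $P_1,\dots,P_m:R\to\PP(\C)$ with no non-trivial common compositional right factor satisfy
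\[
P_1^{-1}(K)=\dots=P_m^{-1}(K),
\]
where $K\subset\PP(\kk)$ is infinite and $\kk\subset\C$ is a finitely generated field. Then there are a Galois covering $\Theta:R_0\to\PP(\C)$ with $g(R_0)\le1$ and holomorphic maps $U_i:R_0\to R$ such that
\[
\Theta=P_1\circ U_1=\dots=P_m\circ U_m.
\]
\end{theorem}

\begin{proof}
Let $S$ be the common preimage, so that $P_j(S)\subset K\subset\PP(\kk)$ for all $j$. Apply Theorem \ref{main} with $r=m$ and $A_i=P_i$.
\end{proof}

Notice that the invariance of $K$ is more than the argument needs. Theorem \ref{B} remains true if \eqref{same} is replaced by the weaker condition that $Q(P^{-1}(K))$ and $P(Q^{-1}(K))$ lie in $\PP(\kk)$. Indeed, one can take $S=P^{-1}(K)\cup Q^{-1}(K)$ in Theorem \ref{main}.

\section{Examples of maps sharing preimages}

We first follow the construction on an example from \cite{hei} and \cite{pak}. The maps $P=z^2$ and $Q=(z+1)^2$ satisfy \eqref{same} with $K=\{n^2:n\in\mathbb Z\}$. Put $s=\sqrt t$. The set $\Sigma$ consists of the four embeddings $z\mapsto\pm s$ and $z\mapsto-1\pm s$, so $L=\C(s)$ and $\Theta=s^2$. Up to repetitions, the coordinates of $X$ are
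\[
s^2,\qquad (s+1)^2,\qquad (s-1)^2,
\]
and all three map $\Theta^{-1}(K)=\mathbb Z$ into $K$.

The second example shows why a deep Diophantine result has to enter the proof.

\begin{proposition}
Theorem \ref{B} alone implies that for every $n\ge4$ and every finitely generated field $\kk\subset\C$, the equation $x^n+y^n=1$ has only finitely many solutions in $\kk^2$.
\end{proposition}

\begin{proof}
We may assume that $\kk$ contains the $n$th roots of unity. Let $R$ be the smooth projective curve defined by the equation. The functions $P=x$ and $Q=y$ generate $\M(R)$, so they have no non-trivial common compositional right factor. Let $S\subset\kk^2$ be the set of solutions, and put $K=P(S)\subset\kk$.

The points of $R$ at infinity are poles of $P$. Hence, for $(a,b)\in S$, the fiber $P^{-1}(a)$ consists of the points $(a,\zeta b)$ with $\zeta^n=1$, and these lie in $S$. Thus $P^{-1}(K)=S$. The symmetry $x\leftrightarrow y$ preserves $S$, so $Q^{-1}(K)=S$ as well. If $S$ were infinite, then $K$ would be infinite, and Theorem \ref{B} would give a holomorphic map $R_0\to R$ with $g(R_0)\le1$. This contradicts the Riemann--Hurwitz formula, since $g(R)=(n-1)(n-2)/2\ge3$.
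\end{proof}

\end{document}
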